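\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\spr}{\operatorname{spr}}
\newcommand{\sys}{\mathcal S}
\newcommand{\env}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\init}{^{\mathrm i}}
\newcommand{\fin}{^{\mathrm f}}
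\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbb E}
\newcommand{\aP}{\overline{\mathbb P}}
\newcommand{\aE}{\overline{\mathbb E}}
\newcommand{\nE}{\mathbf E}
\newcommand{\eps}{\varepsilon}

\title{Landauer's principle for trajectories of many-body systems:\\
large deviations at all temperatures under arbitrarily weak noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the full statistics of heat and entropy production for repeated interaction systems in which the system and the probes are interacting quantum spin systems on $\Z^d$. The simplest instance, one measurement of an extensive observable in a Gibbs state, is the quantum large deviation problem. Apart from commuting or free models, positive results have been confined to dimension one and to perturbative regimes. We prove that arbitrarily weak noise in the coupling constants yields a full large deviation principle, with a convex rate function, for all finite-range interactions, in every dimension and at every temperature. The noise may be independent and averaged over, or layered and frozen. The limit of vanishing noise gives the best upper bound for the noiseless system that is stable under subextensive changes of the couplings. In the adiabatic regime we obtain a space-time large deviation principle and the Gallavotti--Cohen symmetry, with no assumption on the many-body spectral gap. The main tool is a substitute for Bogoliubov's inequality that applies to exponentially small probabilities.
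\end{abstract}

\section{Introduction}

This paper concerns the fluctuations of heat and entropy production in two-time measurement protocols, when the memory being processed and its environment are both macroscopic. We begin with the background.

Landauer's principle \cite{La61,RW14} bounds the entropy that a system $\sys$ can lose by the heat given to a thermal environment, times the inverse temperature. The difference is the entropy production. If the environment is measured before and after the process, the entropy production becomes a random variable. Hanson, Joye, Pautrat and Raqu\'epas \cite{HJPR18} studied this variable for a repeated interaction system (RIS), in which $\sys$ meets $T$ slowly varying thermal probes one after the other. They proved a large deviation principle (LDP) as $T\to\infty$, with limiting cumulant generating function $\int_0^1\log\spr\cL^{(\alpha)}(s)\dd s$, where $\cL^{(\alpha)}(s)$ is a deformation of the reduced dynamics. Their system and probes have fixed dimensions, and their adiabatic theorem uses a spectral gap.

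For an interacting memory in contact with interacting reservoirs, one also needs an LDP in the volume. This contains a long-standing problem. Let $H$ and $K$ be sums of local terms on a large cube. Does the distribution of $K$ in the state $\e^{-\beta H}/\tr\e^{-\beta H}$ satisfy an LDP? For classical systems it always does \cite{Lan73}. For quantum systems there are results on ideal gases \cite{LLS00}, at high temperature \cite{NR04,LR05}, in dimension one \cite{HMO07,Oga10}, for conserved or classical observables under a decoupling hypothesis \cite{OR11}, and for certain weakly coupled ground states \cite{DMNS15}. Rate functions for the work done in a quench have been computed for solvable models, see e.g.\ \cite{GS12}. To our knowledge, no theorem covers general interactions at low temperature in dimension $d\ge2$, with or without disorder.

The obstacle is the control of boundary terms. The free energy has a thermodynamic limit because of Bogoliubov's inequality
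\begin{equation}\label{eq:bog}
|\log\tr\e^{H+P}-\log\tr\e^{H}|\le\|P\|,
\end{equation}
which allows one to cut a large cube into small ones. There is no such inequality for $\tr(\e^{K}\e^{H})$. In \cite{LR05,OR11} it is replaced by estimates on the dynamics in imaginary time, but this dynamics can blow up when $d\ge2$ \cite{Bou15}. Pettinari \cite{Pet26} and Wesle \cite{Wes26} recently showed that the resulting comparison of states, the weak Gibbs property, is false in general. In Pettinari's example, one additional boundary spin changes the probability of a rare event by a factor exponential in the volume.

We show that arbitrarily weak noise in the coupling constants removes this obstacle. Our results hold for all finite-range interactions, in every dimension and at every temperature, including at phase transitions. For a fixed number of probes, Theorem~\ref{thm:ind} gives a joint LDP for the measured quantities, with a convex rate function, when the couplings fluctuate independently from one run of the experiment to the next. Theorem~\ref{thm:lay} shows that averaging is not essential: the LDP holds for a typical frozen sample of layered disorder, with a non-random rate function. Consequences are a fluctuation theorem, an LDP for Gibbs states, and the quantum Chernoff bound for pairs of Gibbs states, a question studied for spin chains in \cite{HMO07}. Theorem~\ref{thm:zero} identifies the limit of vanishing noise, which does not depend on the law of the noise. Finally, Theorem~\ref{thm:adiab} is the many-body form of the LDP of \cite{HJPR18}. The number of probes and the volume may diverge at arbitrary relative speeds, and no gap is needed. Random RIS with a fixed small system were studied in \cite{BJM08}.

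The proofs rest on the following observation. Cutting a system of size $N$ into cubes of side $m$ is a perturbation of norm $O(N/m)$. A smoothed probability, even an exponentially small one, then agrees up to a bounded factor with a polynomial of degree $O(N/\log m)$ in the couplings across the cuts. A polynomial of degree $o(N)$ can be extrapolated from any fixed interval to the point $0$ at a cost $\e^{o(N)}$. A small fluctuation of these couplings therefore serves as well as switching them off. For frozen disorder we add a second step: a suitable grid of cuts can be planted in the sample almost without changing its law.

Several ingredients are borrowed. The superadditive scheme goes back to Ruelle and Lanford \cite{Lan73} and was adapted to quantum systems in \cite{OR11}. The extrapolation estimate is an elementary inequality of Cartan--Remez type. Reaching a prescribed instance from random ones through a truncated Taylor series is a device of average-case complexity, see \cite{BFNV19}. The second moment bound for a planted structure is standard in detection theory, see \cite{ACHZ08}. Layered disorder, in one direction, was introduced in \cite{MW68}.

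The results have three limitations. We do not prove a lower bound in the complete absence of noise. For disorder that is independent from bond to bond we treat the averaged law only. Our states are finite-volume Gibbs states with free boundary conditions, as is natural when a whole reservoir is measured; we make no claim about restrictions of infinite-volume KMS states.

Section~\ref{sec:frame} describes the model. Section~\ref{sec:prop} introduces the generating functions and states the stability result. Section~\ref{sec:fixed} treats a fixed number of probes, and Section~\ref{sec:adiab} the adiabatic limit. The stability result is proved in Appendix~\ref{app:tame} and the planting argument is in Appendix~\ref{app:lay}. Two elementary proofs are deferred to Appendix~\ref{app:proofs}.

\section{General framework}\label{sec:frame}

A rate function is a lower semicontinuous function with values in $[0,\infty]$. Random vectors $X/N$, with $N\to\infty$, satisfy the LDP with rate function $I$ if for every Borel set $E$
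\[
-\inf_{\operatorname{int}E}I\le\liminf\frac1N\log\bP(X/N\in E)\le\limsup\frac1N\log\bP(X/N\in E)\le-\inf_{\operatorname{cl}E}I .
\]
Our vectors $X/N$ are always uniformly bounded. Varadhan's lemma \cite[Section~4.3]{DZ98} then gives $\lim\frac1N\log\bE\,\e^{N\phi(X/N)}=\sup(\phi-I)$ for continuous $\phi$, and the upper bound alone gives the corresponding inequality for the upper limit. We write $\Lambda^*$ for the Legendre transform of $\Lambda$ and $\spr$ for the spectral radius.

\subsection{Repeated interaction systems on a lattice}

Fix $d\ge1$ and let $V_L=\{0,\dots,L-1\}^d$. The system $\sys$ and each probe $\env_1,\dots,\env_T$ carry one spin per site of $V_L$, with finite-dimensional one-site spaces $\mathfrak h_\sys$ and $\mathfrak h_\env$. The size of the experiment is
\[N=TL^d.\]

Fix finite sets $D_1,\dots,D_r\subset\Z^d$ containing $0$. For each $\nu=1,\dots,r$, fix five self-adjoint operators supported in $D_\nu$: the operators $A\init_\nu,A\fin_\nu$ act on the spins of the system, $Y\init_\nu,Y\fin_\nu$ on those of a probe, and $G_\nu$ on both. Any of them may vanish. A \emph{term} is a pair $(x,\nu)$ with $x+D_\nu\subset V_L$. A \emph{coupling field} $J=(J_{k,x,\nu})$ assigns a real number to each term and each $k=0,\dots,T$. Denoting translates by an index $x$, we set, for $\#\in\{\mathrm i,\mathrm f\}$ and $k\ge1$,
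\[
A^\#=\sum_{x,\nu}J_{0,x,\nu}A^\#_{x,\nu},\qquad
Y^\#_k=\sum_{x,\nu}J_{k,x,\nu}Y^\#_{x,\nu},\qquad
G_k=\sum_{x,\nu}J_{k,x,\nu}G_{x,\nu},
\]
where $Y_k^\#$ acts on $\env_k$, and $G_k$ on $\sys$ and $\env_k$. The initial states and the evolution are
\[
\rho\init=\frac{\e^{-A\init}}{\tr\e^{-A\init}},\qquad
\xi_k=\frac{\e^{-Y_k\init}}{\tr\e^{-Y_k\init}},\qquad
U_k=\e^{-\ii G_k},\qquad \mathbf U=U_T\cdots U_1 .
\]
Temperatures and durations are absorbed in the operators. In the usual notation, $Y_k\init=\beta_kh_{\env_k}$ and $G_k=\tau(h_\sys+h_{\env_k}+v_k)$. No smallness or commutation is assumed. The reduced dynamics of step $k$ is $\cL_k(\eta)=\tr_\env\big(U_k(\eta\otimes\xi_k)U_k^*\big)$.

\subsection{Full statistics of the two-time measurement protocol}

Put $\mathbf Y^\#=\sum_kY_k^\#$, $\cZ^\#=\tr\e^{-A^\#-\mathbf Y^\#}$ and $\varrho^\#=\e^{-A^\#-\mathbf Y^\#}/\cZ^\#$.

The \emph{forward process} starts in $\varrho\init$. One measures $A\init$ and all $Y_k\init$, applies $\mathbf U$, and measures $A\fin$ and all $Y_k\fin$. The \emph{backward process} starts in $\varrho\fin$ and performs the measurements in the opposite order, with $\mathbf U^*$ in between. A \emph{trajectory} $\omega$ is a list of outcomes $a\init,(y_k\init)_k,a\fin,(y_k\fin)_k$. If $\Pi\init$ and $\Pi\fin$ are the corresponding joint spectral projectors, its probabilities are
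\[
\bP^F_J(\omega)=\tr(\Pi\fin\mathbf U\,\Pi\init\varrho\init\,\mathbf U^*),\qquad
\bP^B_J(\omega)=\tr(\Pi\init\mathbf U^*\,\Pi\fin\varrho\fin\,\mathbf U).
\]
We write $\bE_J$ for the expectation under $\bP^F_J$, and study the vector
\[
X=(a\init,\,a\fin,\,y\init,\,\Delta y,\,f),\qquad
y\init=\sum_ky_k\init,\quad \Delta y=\sum_k(y_k\fin-y_k\init),\quad f=\log\frac{\cZ\fin}{\cZ\init}.
\]

\subsection{Noise}

We are given bounded \emph{nominal couplings} $j_0,\dots,j_T\in\R^r$, which define the translation-invariant field $\bar J_{k,x,\nu}=j_{k,\nu}$. Fix a strictly positive Lipschitz probability density $w$ on $[-1,1]$ and an amplitude $\delta\in(0,\frac12]$, as small as one wishes. A \emph{noise variable} has density $w_\delta(t)=w(t/\delta)/\delta$ on $[-\delta,\delta]$. The expectation over the noise is denoted by $\nE$. We consider two models.

\begin{description}
\item[Ind] $J=\bar J+\zeta$. The $\zeta_{k,x,\nu}$ are independent noise variables for $\nu\in\mathcal N$, and vanish otherwise. The set $\mathcal N$ contains every $\nu$ with $|D_\nu|\ge2$.
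\item[Lay] A \emph{wall} $(\mu,p)$, with $1\le\mu\le d$ and $p\in\Z$, is the hyperplane $\{x_\mu=p-\frac12\}$. Each wall carries a factor $g_{\mu,p}=1+\zeta_{\mu,p}$, where the $\zeta_{\mu,p}$ are independent noise variables. The coupling $J_{k,x,\nu}$ is $j_{k,\nu}$ times the product of the factors of the walls that the term crosses, that is, that have points of $x+D_\nu$ on both sides.
\end{description}

Under \textbf{Ind}, the coordinates with $\nu\in\mathcal N$ are called \emph{noisy}. We write $\aP^F=\nE\,\bP^F_J$ and $\aP^B=\nE\,\bP^B_J$ for the averaged laws of $X$, and $\aE=\nE\,\bE_J$. In both models the noise affects every term involving two or more sites, including such terms in the observables. One-site terms, such as a magnetization, need no noise.

We fix $R\ge2$ so that the nominal couplings lie in $[-R+2,R-2]$ and all real fields used below lie in $Q=[-R,R]^n$. Here $n\le2rN$ is the number of coordinates of $J$. By \eqref{eq:bog} there is a constant $B$ with $|X|\le BN$ for all $J\in Q$. Constants $C$ may depend on the model and on $R,w,\delta$, but never on $L$ or $T$.

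\section{Properties of the full statistics}\label{sec:prop}

\subsection{Entropy production along a trajectory}

Since $\varrho^\#$ is a scalar on the range of $\Pi^\#$, cyclicity of the trace gives
\begin{equation}\label{eq:crooks}
\bP^B_J(\omega)=\e^{-\varsigma(\omega)}\,\bP^F_J(\omega),\qquad \varsigma=\Delta y-(a\init-a\fin-f).
\end{equation}
The \emph{entropy production} $\varsigma$ is thus a linear function of $X$. In Landauer's setting $Y_k\init=Y_k\fin=\beta_kh_{\env_k}$, so $\Delta y$ is the entropy received by the probes as heat. Then $a\init-a\fin-f$ is the decrease of the information content of $\sys$, the final one being computed in the target state $\e^{-A\fin}/\tr\e^{-A\fin}$. Relation \eqref{eq:crooks} is the entropy balance of \cite{HJPR18}, with this target state in place of the exact final state.

\subsection{Generating functions}

At a phase transition the limiting cumulant generating function need not be differentiable, and the G\"artner--Ellis theorem does not give a full lower bound. We therefore use Gaussian test functions as well as linear ones. For $\alpha,c\in\R^5$ and $\kappa\in[0,\infty)^5$, let
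\[
\varphi_c(u)=\alpha\cdot u-\sum_{l=1}^5\kappa_l(u_l-c_l)^2,\qquad F_c(J)=\bE_J\,\e^{N\varphi_c(X/N)} .
\]
Constants may depend on $(\alpha,\kappa,c)$, but are uniform on bounded sets of these parameters. On such sets $\frac1N\log F_c$ is bounded and Lipschitz in $c$. The next two lemmas are proved in Appendix~\ref{app:proofs}. The first is a variant of Bryc's inverse Varadhan lemma \cite[Section~4.4]{DZ98}.

\begin{lemma}\label{lem:crit}
Let $X/N$ be uniformly bounded random vectors, and $u_\kappa(c)=\frac1N\log\bE\,\e^{-\kappa N|X/N-c|^2}$.
\begin{enumerate}
\item If $\limsup u_\kappa(c)\le z_\kappa(c)$ for all $\kappa\in\N$ and all $c$, the upper bound holds with $I=-\inf_\kappa z_\kappa$.
\item If $\liminf u_\kappa(c)\ge-I(c)$ for all $\kappa\in\N$ and all $c$, the lower bound holds with $I$.
\end{enumerate}
In particular, if each $u_\kappa$ converges at all rational points to a finite concave function $z_\kappa$, the LDP holds with the convex rate function $-\inf_\kappa z_\kappa$.
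\end{lemma}

\begin{lemma}\label{lem:blocks}
Let $X=X_0+X_1+\dots+X_q$, with $|X_b|\le BN_0$ for $b\ge1$ and $|X_0|\le B(N-qN_0)$. Suppose that the law of $(X_1,\dots,X_q)$ dominates $\gamma P_1\otimes\dots\otimes P_q$, for some $\gamma>0$ and probability measures $P_b$. If $\bar c$ is the mean of $c_1,\dots,c_q$, then
\[
\bE\,\e^{N\varphi_{\bar c}(X/N)}\ge\gamma\,\e^{-C(N-qN_0)}\prod_{b=1}^q\int\e^{N_0\varphi_{c_b}(x/N_0)}\dd P_b(x).
\]
\end{lemma}

We need only the following information on the dependence of $F_c$ on the couplings.

\begin{definition}
Let $M\ge1$. A function $F:Q\to(0,\infty)$ is \emph{$M$-tame} if $F=\e^{\chi}W$, where $\chi$ is real with $|\chi(J)-\chi(J')|\le M\|J-J'\|_1$, and $W$ is an entire function on $\C^n$ such that
\[
W(J)\ge\e^{-MN},\qquad |W(J+z)|\le\e^{MN}\qquad\text{for all }J\in Q,\ z\in\C^n,\ \|z\|_1\le N.
\]
\end{definition}

\begin{lemma}\label{lem:tame}
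The function $F_c$ is $M$-tame, with $M$ independent of $L$, $T$ and the noise.
\end{lemma}

\begin{proof}
Let a prime denote the first four coordinates of a vector. For $\theta\in\C^4$ and $J\in\C^n$, put
\begin{equation}\label{eq:Xi}
\Xi(\theta,J)=\tr\Big(\e^{\theta_2A\fin+\theta_4\mathbf Y\fin}\,\mathbf U\,\e^{(\theta_1-1)A\init+(\theta_3-\theta_4-1)\mathbf Y\init}\,\mathbf U^{-1}\Big).
\end{equation}
This function is entire, and it equals $\cZ\init\,\bE_J\e^{\theta\cdot X'}$ for real $J$. The total dimension is at most $\e^{CN}$, and $\|\e^O\|\le\e^{\|O\|}$ for every matrix $O$. Hence
\[
|\Xi(\theta,J)|\le\exp\big(CN+C(1+|\theta|)\|J\|_1\big).
\]
Let $\Gamma$ be the centred Gaussian measure on $\R^4$ with independent coordinates of variances $2\kappa_l/N$. Define
\[
W(J)=\int\e^{-\ii N t\cdot c'}\,\Xi(\alpha'+\ii t,J)\dd\Gamma(t),\qquad
\chi(J)=-\log\cZ\init+\alpha_5f-\frac{\kappa_5}N(f-Nc_5)^2 .
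\]
Since $\int\e^{\ii t_lv}\dd\Gamma=\e^{-\kappa_lv^2/N}$, we have $F_c=\e^\chi W$ on $Q$. The integral defining $W$ converges locally uniformly, so $W$ is entire. If $J\in Q$ and $\|z\|_1\le N$, then $\|J+z\|_1\le CN$. The bound $\int\e^{CN|t_l|}\dd\Gamma\le2\e^{C^2\kappa_lN}$ then gives the upper estimate on $W$. By \eqref{eq:bog} and $|f|\le BN$, the function $\chi$ is Lipschitz and $|\chi|\le CN$. Finally $F_c\ge\e^{-CN}$, which gives the lower estimate.
\end{proof}

\subsection{A general stability result}

The following result replaces \eqref{eq:bog}. It is proved in Appendix~\ref{app:tame}. For a set $S$ of coordinates, $\zeta^S$ denotes the noise $\zeta$ of \textbf{Ind} with the coordinates in $S$ set to zero.

\begin{proposition}\label{prop:stab}
There are $C$ and $\eps_0>0$, depending only on $M,R,w,\delta$, with the following property. Let $F$ be $M$-tame, let $J,J'\in[-R+1,R-1]^n$ differ only in noisy coordinates, and let $S$ be a set of noisy coordinates. If $\|J'-J\|_1+|S|\le\eps N$ with $0<\eps\le\eps_0$, then
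\[
\log\nE F(J'+\zeta^S)\le\log\nE F(J+\zeta)+1+\frac{CN}{\log(1/\eps)} .
\]
\end{proposition}

The field $J'+\zeta^S$ may lie far outside the support of $J+\zeta$. In particular it may contain exact cuts, although the noise only changes each coupling by $\delta$. Under \textbf{Ind}, we put
\[u_{L,T}(c)=\frac1N\log\nE F_c(\bar J+\zeta).\]

\begin{corollary}\label{cor:space}
Assume \textbf{\textup{Ind}}. There is $m_0$ such that for $L\ge m\ge m_0$, $q=\lfloor L/m\rfloor^d$, and $c_1,\dots,c_q$ with mean $\bar c$,
\[
u_{L,T}(\bar c)\ge\frac1q\sum_{b=1}^qu_{m,T}(c_b)-\frac C{\log m}-\frac{Cm}L .
\]
\end{corollary}

\begin{proof}
Place $q$ disjoint translates of $V_m$, called cells, in $V_L$. Let $S$ be the set of $(k,x,\nu)$ such that $x+D_\nu$ meets a cell without being contained in it. These coordinates are noisy, and $|S|\le CN/m$. Let $J'$ equal $0$ on $S$ and $\bar J$ elsewhere. Proposition~\ref{prop:stab}, with $\eps=C/m$, gives
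\[
u_{L,T}(\bar c)\ge\frac1N\log\nE F_{\bar c}(J'+\zeta^S)-\frac C{\log m}.
\]
For the field $J'+\zeta^S$, the cells and the remaining region do not interact. Thus \eqref{eq:Xi} factorizes and $f$ is additive, so the law of $X$ is the convolution of the laws for these regions. Different regions have independent noise, so the same holds for the averaged laws. We apply Lemma~\ref{lem:blocks} with $\gamma=1$ and $N_0=Tm^d$, and use $N-qN_0\le dNm/L$.
\end{proof}

\section{Special case: a fixed number of probes}\label{sec:fixed}

In this section $T$ and $j_0,\dots,j_T$ are fixed, and $L\to\infty$.

\begin{theorem}\label{thm:ind}
Assume \textbf{\textup{Ind}}. The limit $\Lambda(\alpha)=\lim_{L\to\infty}\frac1N\log\aE\,\e^{\alpha\cdot X}$ exists for every $\alpha\in\R^5$, and $X/N$ satisfies the LDP under $\aP^F$ with the convex rate function $\Lambda^*$.
\end{theorem}

\begin{proof}
Corollary~\ref{cor:space} with all $c_b=c$ gives $\liminf_Lu_{L,T}(c)\ge u_{m,T}(c)-C/\log m$. Taking the upper limit in $m$ shows that $z(c)=\lim_Lu_{L,T}(c)$ exists. Next, take $\lfloor q/2\rfloor$ of the $c_b$ equal to $c$ and the others equal to $\tilde c$. Letting $L$ and then $m$ tend to infinity gives $z(\frac{c+\tilde c}2)\ge\frac12(z(c)+z(\tilde c))$. As $z$ is continuous, it is concave. Lemma~\ref{lem:crit} gives the LDP with a convex rate function $I$. By Varadhan's lemma $\Lambda$ exists and equals $I^*$, and so $I=\Lambda^*$.
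\end{proof}

For layered noise we obtain a statement about individual samples.

\begin{theorem}\label{thm:lay}
Assume \textbf{\textup{Lay}}. There is a non-random convex rate function $I$ such that, for every continuous $\phi:\R^5\to\R$,
\[
\frac1N\log\bE_J\,\e^{N\phi(X/N)}\longrightarrow\sup(\phi-I)\qquad\text{in probability as }L\to\infty.
\]
Every diverging sequence of sizes has a subsequence along which, for almost every sample, $X/N$ satisfies the LDP under $\bP^F_J$ with this same rate function $I$.
\end{theorem}

\begin{proof}
Let $v_L(c)=\frac1N\log F_c(J)$ and $\bar v_L(c)=\nE v_L(c)$. Proposition~\ref{prop:plant} shows that, for large $m$,
\begin{equation}\label{eq:onestep}
\nE\big(\bar v_m(c)-v_L(c)\big)_+\le\frac C{\log m}\qquad\text{if }m^{1.1}\le L\le m^{1.3}.
\end{equation}
Given any $L\ge m^{1.1}$, set $L_0=m$, and set $L_{i+1}=\lceil L_i^{1.1}\rceil$ as long as $L>L_i^{1.3}$. Because $1.1^2<1.3$, the last term satisfies $L_i^{1.1}\le L\le L_i^{1.3}$. We apply \eqref{eq:onestep} at every step. Since $\sum_i1/\log L_i\le11/\log m$, we obtain $\bar v_L(c)\ge\bar v_m(c)-C/\log m$. Therefore $z(c)=\lim_L\bar v_L(c)$ exists. It is concave, by Proposition~\ref{prop:plant} with two values of the $c_b$.

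With $m=\lfloor L^{5/6}\rfloor$, relation \eqref{eq:onestep} gives $\nE(z(c)-v_L(c))_+\to0$. Together with the convergence of the means, this gives $\nE|v_L(c)-z(c)|\to0$. By a diagonal argument, every sequence of sizes has a subsequence along which the convergence is almost sure, for all integer $\kappa$ and rational $c$. Lemma~\ref{lem:crit} gives the second statement. The first follows from Varadhan's lemma and the subsequence criterion for convergence in probability.
\end{proof}

In the next two corollaries, statements under \textbf{Ind} refer to the averaged laws, and statements under \textbf{Lay} are meant in the sense of Theorem~\ref{thm:lay}.

\begin{corollary}
Assume \textbf{\textup{Ind}} or \textbf{\textup{Lay}}. Then $\varsigma/N$ satisfies the LDP for both the forward and the backward process. The rate functions are convex and satisfy $I^B(x)=I^F(x)+x$.
\end{corollary}

\begin{proof}
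The contraction principle \cite[Theorem~4.2.1]{DZ98} gives the forward LDP, and contraction along a linear map preserves convexity. By \eqref{eq:crooks}, the backward law of $\varsigma/N$ has density $\e^{-Nx}$ with respect to the forward law.
\end{proof}

To recover Gibbs states, take $T=1$, $\mathfrak h_\sys=\C$, $A^\#=G_1=0$, $Y_1\init=\beta H$ and $Y_1\fin=K$. Here $H$ and $K$ are arbitrary finite-range Hamiltonians with noisy couplings. Put
\[
\rho=\frac{\e^{-\beta H}}{\tr\e^{-\beta H}},\qquad\sigma=\frac{\e^{-K}}{\tr\e^{-K}},\qquad
p_L=\min_{0\le E\le\id}\big(\tr\rho(\id-E)+\tr\sigma E\big).
\]
Thus $p_L$ is the smallest total error of a quantum test between $\rho$ and $\sigma$.

\begin{corollary}\label{cor:gibbs}
Assume \textbf{\textup{Ind}} or \textbf{\textup{Lay}}. For every $d$ and $\beta$, the distribution of $K/L^d$ in the state $\rho$ satisfies the LDP with a convex rate function. Under \textbf{\textup{Ind}},
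\[
\lim_{L\to\infty}L^{-d}\log\nE\,p_L=\min_{0\le t\le1}\ \lim_{L\to\infty}L^{-d}\log\nE\tr(\rho^{1-t}\sigma^t).
\]
Under \textbf{\textup{Lay}} the same holds without $\nE$, the limits being in probability.
\end{corollary}

\begin{proof}
The first measurement commutes with $\rho$, so the law of $y\init+\Delta y$ is the distribution of $K$ in $\rho$. The LDP follows by contraction. For the second claim we use the inequalities of \cite{NS09} and \cite{A+07}, which in our notation read
\[
\tfrac12\,\bE_J\min(1,\e^{-\varsigma})\le p_L\le\tr(\rho^{1-t}\sigma^t)=\bE_J\,\e^{-t\varsigma},\qquad0\le t\le1.
\]
By Varadhan's lemma, the left side has exponential rate $\sup_x\min_t(-tx-I^F(x))$. The best rate on the right is $\min_t\sup_x(-tx-I^F(x))$. These agree by the minimax theorem, since $I^F$ is convex.
\end{proof}

We now let the noise vanish. Call a deterministic field \emph{admissible} if it differs from $\bar J$ only in noisy coordinates, and by at most $1$ in each. A \emph{subextensive perturbation} is a sequence of admissible fields, one for each $L$, with $\|J-\bar J\|_1=o(N)$. The noiseless field $\bar J$ is one of them.

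\begin{theorem}\label{thm:zero}
There is a convex rate function $I_0$, independent of $w$, with the following properties.
\begin{enumerate}
\item Every subextensive perturbation satisfies the large deviation upper bound with $I_0$, and $I_0$ is the largest rate function for which this is true.
\item There are amplitudes $\delta_L\to0$ such that, under \textbf{\textup{Ind}} with $\delta=\delta_L$, the vector $X/N$ satisfies the full LDP under $\aP^F$ with rate function $I_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $\varphi_c(u)=-\kappa|u-c|^2$. Let $z_{\kappa,\delta}(c)=\lim_Lu_{L,T}(c)$ for the amplitude $\delta$, and let
\[
z_\kappa(c)=\lim_{\eps\downarrow0}\ \limsup_{L\to\infty}\ \sup\Big\{\frac1N\log F_c(J):\ J\text{ admissible},\ \|J-\bar J\|_1\le\eps N\Big\}.
\]
We claim that $z_{\kappa,\delta}\to z_\kappa$ as $\delta\to0$. Since $\|\zeta\|_1\le2r\delta N$, we have $\limsup_{\delta\to0}z_{\kappa,\delta}\le z_\kappa$.

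For the converse, let $J$ be admissible, $\delta$ small and $h=1/\log(1/\delta)$. Apply \eqref{eq:jensen} of Lemma~\ref{lem:extra} to $t\mapsto J+t\zeta$ on $[1-h,1]$, with $\eps=2r\delta$. For $t$ in this interval, the law of $t\zeta$ is at most $\e^{C_1hn}$ times the law of $\zeta$, where $C_1$ depends only on $w$. Indeed, each coordinate contributes a Jacobian $1/t$, and $\log w$ is Lipschitz. Hence
\[
\log F_c(J)\le\log\nE F_c(J+\zeta)+1+N\eta(\delta),\qquad\eta(\delta)=O\Big(\frac{\log\log(1/\delta)}{\log(1/\delta)}\Big).
\]
By Proposition~\ref{prop:stab} with $S=\emptyset$, we may replace $J$ by $\bar J$ on the right, at a cost that disappears in the limits defining $z_\kappa$. Thus $z_\kappa\le z_{\kappa,\delta}+\eta(\delta)$, and the claim follows.

In particular $z_\kappa$ is concave. Put $I_0=-\inf_\kappa z_\kappa$. If $\delta_L\to0$ slowly enough, then $u_{L,T}(c)\to z_\kappa(c)$ for all $\kappa\in\N$ and rational $c$. Lemma~\ref{lem:crit} gives the second statement, as well as the upper bound in the first.

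For fixed $\kappa$ and $c$, a diagonal choice gives a subextensive perturbation with $\limsup\frac1N\log F_c=z_\kappa(c)$. If it satisfies the upper bound with a rate function $I$, then $z_\kappa(c)\le\sup_u(-\kappa|u-c|^2-I(u))$. By lower semicontinuity the right side tends to $-I(c)$ as $\kappa\to\infty$. So any $I$ valid for all subextensive perturbations satisfies $I\le I_0$.
\end{proof}

\begin{example}
Let $H=\sum_{|x-y|=1}J_{xy}\,\vec S_x\cdot\vec S_y$ be the Heisenberg antiferromagnet, with independent $J_{xy}$ uniform in $[1-\delta,1+\delta]$. Let $K$ be the magnetization of one sublattice, which is a one-site observable after grouping sites into cubes of side $2$. It does not commute with $H$. Corollary~\ref{cor:gibbs} gives its LDP for all $d$ and $\beta$.

The corollary also applies to the magnetization in the model of \cite{Pet26}. It is remarked there that the failure of the weak Gibbs property persists for non-constant positive couplings. So the noise does not act by restoring that property.
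\end{example}

\section{General case: the adiabatic many-body limit}\label{sec:adiab}

We now let both $L$ and $T$ diverge. The following assumptions are named after their analogues in \cite{HJPR18}.
\begin{description}
\item[ADRIS] $j_k=j(k/T)$ for a continuous function $j:[0,1]\to\R^r$, and \textbf{Ind} holds with all coordinates noisy.
\item[Prim] For some $j_*\in\R^r$, the reduced dynamics $\cL_*$ of a single site ($L=1$) with couplings $j_*$ is primitive. That is, $\cL_*^k(\eta)\to\tr(\eta)\rho_*$ as $k\to\infty$, for a faithful state $\rho_*$.
\item[TRI] $Y\init_\nu=Y\fin_\nu$, and all the $Y\init_\nu$ and $G_\nu$ are real matrices in a fixed product basis.
\end{description}
The point $j_*$ need not be close to the curve $j$. We set its multi-site components to zero and enlarge $R$ to accommodate it.

In this section test functions depend only on $\Delta y$, so $\varphi_c(u)=\alpha u-\kappa(u-c)^2$ with $u\in\R$. Define the completely positive maps
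\[
\Phi_{k,y}(\eta)=\sum_{y\fin_k-y\init_k=y}\tr_\env\big(\Pi\fin_kU_k(\eta\otimes\Pi\init_k\xi_k)U_k^*\big),
\]
where $\Pi^\#_k$ is the spectral projector of $Y_k^\#$ for the eigenvalue $y^\#_k$. Their sum over $y$ is $\cL_k$. The increments of the $T$ probes have the joint law
\begin{equation}\label{eq:instr}
(y_1,\dots,y_T)\mapsto\tr\big(\Phi_{T,y_T}\cdots\Phi_{1,y_1}(\rho\init)\big).
\end{equation}
For a step with nominal couplings $j(s)$, the averaged deformed dynamics is
\[
\cL_L^{(\alpha)}(s)=\nE\sum_y\e^{\alpha y}\Phi_{y}:\ \eta\mapsto\nE\tr_\env\big(\e^{\alpha Y\fin}U(\eta\otimes\e^{-\alpha Y\init}\xi)U^*\big).
\]

Let $\rho_0$ be the maximally mixed state of $\sys$. We have $\e^{-CL^d}\rho_0\le\rho\init\le\e^{CL^d}\rho_0$, and $L^d=o(N)$. By \eqref{eq:instr}, we may therefore assume in the proofs that $A\init=A\fin=0$, so that $\rho\init=\rho_0$.

The Choi matrix of $\cL_*^k$ converges to a positive-definite matrix. So there are $n_0\in\N$ and $\gamma\in(0,1)$ such that $\cL_*^{n_0}-\gamma\mathcal D$ is completely positive, where $\mathcal D(\eta)=\tr(\eta)\id/\dim\mathfrak h_\sys$. Given $\ell$, we divide the steps into $q=\lfloor T/(\ell+n_0)\rfloor$ periods of length $\ell+n_0$ and a remainder. The first $\ell$ steps of period $b$ form \emph{block} $b$. Let $u^{(b)}_{L,\ell}$ be the function $u_{L,\ell}$ for the nominal couplings of that block.

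\begin{lemma}\label{lem:time}
Assume \textbf{\textup{ADRIS}} and \textbf{\textup{Prim}}. For $\ell$ large enough, $T\ge\ell+n_0$, all $L$, and $c_1,\dots,c_q$ with mean $\bar c$,
\[
u_{L,T}(\bar c)\ge\frac1q\sum_{b=1}^qu^{(b)}_{L,\ell}(c_b)-\frac C{\log\ell}-\frac{C\ell}T .
\]
\end{lemma}

\begin{proof}
Let $S$ consist of all coordinates of the last $n_0$ steps of each period. Let $J'$ be given by $j_*$ on $S$ and by $\bar J$ elsewhere. By Proposition~\ref{prop:stab} with $\eps=C/\ell$, it suffices to bound $\nE F_{\bar c}(J'+\zeta^S)$ from below.

Sum \eqref{eq:instr} over the outcomes of the steps outside the blocks. Each block is then followed by the map $(\cL_*^{n_0})^{\otimes V_L}$. This map is the sum of $\eta\mapsto\gamma^{L^d}\tr(\eta)\rho_0$ and a completely positive map. Hence the averaged joint law of the increments of the blocks dominates $\gamma^{qL^d}P_1\otimes\dots\otimes P_q$, where $P_b$ is the averaged law for block $b$ started in $\rho_0$. We apply Lemma~\ref{lem:blocks} with $N_0=\ell L^d$, and use $qL^d\le N/\ell$ and $N-qN_0\le CN(1/\ell+\ell/T)$.
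\end{proof}

Let $u_{L,T}(c,s)$ be the function $u_{L,T}(c)$ for the constant nominal couplings $j(s)$.

\begin{lemma}\label{lem:stat}
Assume \textbf{\textup{ADRIS}} and \textbf{\textup{Prim}}. The limit
\[
\lambda(\alpha,s)=\lim_{L\to\infty}L^{-d}\log\spr\cL_L^{(\alpha)}(s)
\]
exists. It is continuous in $s$, and convex and $B$-Lipschitz in $\alpha$. As $L,T\to\infty$, the function $u_{L,T}(c,s)$ converges, uniformly for $s\in[0,1]$ and bounded $c$. For $\kappa=0$ its limit is $\lambda(\alpha,s)$. For $\varphi_c(u)=-\kappa(u-c)^2$ with $\kappa>0$ its limit is
\begin{equation}\label{eq:dual}
z_\kappa(c,s)=\inf_{\alpha\in\R}\Big(\lambda(\alpha,s)+\frac{\alpha^2}{4\kappa}-\alpha c\Big).
\end{equation}
\end{lemma}

\begin{proof}
Lemma~\ref{lem:time} and Corollary~\ref{cor:space} give
\[
u_{L,T}(c,s)\ge u_{m,\ell}(c,s)-C\Big(\frac1{\log m}+\frac1{\log\ell}+\frac mL+\frac\ell T\Big).
\]
As in Theorem~\ref{thm:ind}, the double limit exists and is concave in $c$. So for constant couplings $\Delta y/N$ satisfies the LDP with a convex rate function $I_s$. By Proposition~\ref{prop:stab} with $S=\emptyset$, the difference $|u_{L,T}(c,s)-u_{L,T}(c,s')|$ is at most $1/N$ plus a quantity that tends to $0$ with $|s-s'|$, uniformly in $L$ and $T$. This gives the continuity in $s$ and the uniform convergence.

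For $\kappa=0$ we have $u_{L,T}=\frac1N\log\tr\big(\cL_L^{(\alpha)}(s)^T(\rho_0)\big)$. For a positive map $\Phi$ on a fixed matrix algebra, $\tr\Phi(\rho_0)$ and $\|\Phi\|$ are comparable. Gelfand's formula therefore gives $\lim_Tu_{L,T}=L^{-d}\log\spr\cL_L^{(\alpha)}(s)$. Since the double limit exists, $\lambda(\alpha,s)$ exists and is equal to it.

By Varadhan's lemma, $\lambda(\cdot,s)=I_s^*$ and $z_\kappa(c,s)=\sup_u(-\kappa(u-c)^2-I_s(u))$. The first identity gives the convexity and the Lipschitz bound. Together they give $\sup_c(\alpha c+z_\kappa(c,s))=\lambda(\alpha,s)+\alpha^2/4\kappa$, and \eqref{eq:dual} follows by convex duality.
\end{proof}

\begin{theorem}\label{thm:adiab}
Assume \textbf{\textup{ADRIS}} and \textbf{\textup{Prim}}, and let $L,T\to\infty$ at arbitrary relative speeds. Then $\Delta y/(TL^d)$ satisfies the LDP under $\aP^F$ with rate function $\Lambda^*$, where
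\[
\Lambda(\alpha)=\int_0^1\lambda(\alpha,s)\dd s .
\]
If $Y\init_\nu=Y\fin_\nu$ for all $\nu$, the same holds for the entropy production $\varsigma$. Under \textbf{\textup{TRI}} one has the Gallavotti--Cohen symmetry $\Lambda^*(-x)=\Lambda^*(x)+x$.
\end{theorem}

\begin{proof}
We write $o(1)$ for terms that vanish when $L,T\to\infty$ and then $\ell\to\infty$. Put $s_b=b(\ell+n_0)/T$. The nominal couplings in block $b$ differ from $j(s_b)$ by an amount that tends to $0$ with $1/T$, uniformly in $b$. Proposition~\ref{prop:stab} gives $u^{(b)}_{L,\ell}(c)=u_{L,\ell}(c,s_b)+o(1)$. So $u^{(b)}_{L,\ell}(c)$ is within $o(1)$ of the limit in Lemma~\ref{lem:stat} at $s=s_b$, uniformly in $b$ and in bounded $c$. Moreover $\frac1q\sum_b\lambda(\alpha,s_b)=\Lambda(\alpha)+o(1)$, uniformly in bounded $\alpha$.

For the upper bound take $\kappa=0$. The steps outside the blocks contribute at most $CN(1/\ell+\ell/T)$ to $|\Delta y|$. Every positive operator $\eta$ on $\sys$ satisfies $\eta\le(\dim\mathfrak h_\sys)^{L^d}\tr(\eta)\rho_0$. Inserting this in \eqref{eq:instr} at the start of each block, we find
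\[
\frac1N\log\aE\,\e^{\alpha\Delta y}\le\frac1q\sum_bu^{(b)}_{L,\ell}+o(1)=\Lambda(\alpha)+o(1).
\]
The exponential Chebyshev inequality gives the upper bound with $\Lambda^*$, see \cite[Theorem~4.5.3]{DZ98}.

For the lower bound fix $x\in\R$ and $\kappa\in\N$, and put $\psi_b(\alpha)=\lambda(\alpha,s_b)+\alpha^2/4\kappa$. Let $\alpha_0$ minimize $\frac1q\sum_b\psi_b(\alpha)-\alpha x$. Then there are subgradients $c_b\in\partial\psi_b(\alpha_0)$ with mean $x$. Each $c_b$ lies within $B$ of $\alpha_0/2\kappa$, so that $|c_b-x|\le2B$ and $|\alpha_0|\le2\kappa(|x|+B)$. By \eqref{eq:dual}, $z_\kappa(c_b,s_b)=\psi_b(\alpha_0)-\alpha_0c_b$. Lemma~\ref{lem:time} now gives
\begin{align*}
\frac1N\log\aE\,\e^{-\kappa N(\Delta y/N-x)^2}&\ge\frac1q\sum_b\psi_b(\alpha_0)-\alpha_0x+o(1)\\
&\ge\Lambda(\alpha_0)-\alpha_0x+o(1)\ \ge\ -\Lambda^*(x)+o(1).
\end{align*}
The lower bound follows from Lemma~\ref{lem:crit}. If $Y\init_\nu=Y\fin_\nu$, then $|\varsigma-\Delta y|\le CL^d=o(N)$, so $\varsigma$ satisfies the same LDP.

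Under \textbf{TRI}, write $\mathbf Y=\mathbf Y\init=\mathbf Y\fin$. Then $\bE_J\e^{\alpha\Delta y}=\tr(\e^{\alpha\mathbf Y}\mathbf U\e^{-(1+\alpha)\mathbf Y}\mathbf U^*)/\cZ\init$. The matrices $\mathbf Y$ and $U_k$ are symmetric. Transposition under the trace therefore exchanges $\alpha$ with $-1-\alpha$ and reverses the order of the probes. For constant nominal couplings, this reversal preserves the law of $J$. Thus $\lambda(\alpha,s)=\lambda(-1-\alpha,s)$, and the symmetry of $\Lambda^*$ follows.
\end{proof}

\begin{example}
Let $\sys$ and the probes be arrays of qubits with arbitrary finite-range interactions. Suppose that one of the one-site operators $G_\nu$ is the exchange coupling $\sigma^+\otimes\sigma^-+\sigma^-\otimes\sigma^+$, with $Y\init_\nu=0$. Let $j_*$ give it the value $\pi/2$ and all other couplings the value $0$. The resulting unitary is the swap up to diagonal phases, and $\cL_*(\eta)=\tr(\eta)\id/2$. So \textbf{Prim} holds, and Theorem~\ref{thm:adiab} applies to every continuous protocol $j$, including protocols that cross phase transitions of the probes or of the driven system.
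\end{example}

\appendix

\section{Extrapolation of tame functions}\label{app:tame}

The results of this appendix hold for any tame function. We write $\log_+=\max(\log,0)$.

\begin{lemma}\label{lem:extra}
Let $F$ be $M$-tame, $\eps\in(0,\frac12]$, and $\Theta\subset[0,2]$ an interval of length $h\in(0,1]$. Let $t\mapsto J(t)$ be a polynomial map of degree at most $p$, with $J(t)\in Q$ and $\|J(t)-J(0)\|_1\le\eps N$ for $t\in\Theta\cup\{0\}$. Then
\begin{equation}\label{eq:extra}
\frac1h\int_\Theta\log_+\frac{F(J(0))}{F(J(t))}\dd t\le\mathcal R:=1+MN\Big(\eps+\frac{4p\log(8\e/h)}{\log(1/\eps)}\Big).
\end{equation}
In particular,
\begin{equation}\label{eq:jensen}
F(J(0))\le\frac{\e^{\mathcal R}}h\int_\Theta F(J(t))\dd t .
\end{equation}
\end{lemma}

\begin{proof}
Let $W_K$ be the Taylor polynomial of $W$ at $J(0)$, of total degree
\[
K=\Big\lfloor\frac{2MN+\log4}{\log(1/\eps)}\Big\rfloor\le\frac{4MN}{\log(1/\eps)} .
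\]
If $\|v\|_1\le\eps N$, the function $z\mapsto W(J(0)+zv)$ is bounded by $\e^{MN}$ on the disc $|z|\le1/\eps$. Cauchy's estimates give
\[
|(W-W_K)(J(0)+v)|\le\e^{MN}\sum_{k>K}\eps^k\le2\e^{MN}\eps^{K+1}\le\tfrac12\e^{-MN}.
\]
The polynomial $P(t)=W_K(J(t))$ has degree at most $pK$. It satisfies $P(0)=W(J(0))$, and $0<|P(t)|\le\frac32W(J(t))$ on $\Theta$, because $W\ge\e^{-MN}$ on $Q$. If $z_l$ are its roots, with multiplicity, then for $t\in\Theta$
\[
\frac{F(J(0))}{F(J(t))}\le\frac32\,\e^{M\eps N}\,\frac{|P(0)|}{|P(t)|}=\frac32\,\e^{M\eps N}\prod_l\frac{|z_l|}{|t-z_l|}.
\]
If $|z_l|\ge4$, the corresponding factor is at most $2$. If $|z_l|<4$, then
\[
\frac1h\int_\Theta\log_+\frac{|z_l|}{|t-z_l|}\dd t\le\frac1h\int_{-h/2}^{h/2}\log\frac4{|t|}\dd t=\log\frac{8\e}h .
\]
Summing over the roots proves \eqref{eq:extra}. Jensen's inequality then gives \eqref{eq:jensen}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stab}]
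We join $J'+\zeta^S$ by a line to a segment inside the support of $J+\zeta$, in a way that barely distorts the law of the noise. Let $i$ run over the noisy coordinates; the other coordinates stay fixed. Put
\[
\Delta=J'-J,\qquad\theta_i=\frac{|\Delta_i|}{8R}\le\frac14,\qquad h=\frac\delta{8R},\qquad\Theta=[1,1+h],
\]
and define
\[
\Psi_t(\zeta)_i=(1-t)\Delta_i+\pi_i(t)\zeta_i,\qquad
\pi_i(t)=\begin{cases}1-t\theta_i&\text{if }i\notin S,\\ t/4&\text{if }i\in S.\end{cases}
\]
Then $J+\Psi_0(\zeta)=J'+\zeta^S$. Let $t\in\Theta$. For $i\notin S$ we have $|\Psi_t(\zeta)_i|\le h|\Delta_i|+(1-\theta_i)\delta=\delta$. For $i\in S$ we have $|\Psi_t(\zeta)_i|\le\delta/4+\delta/2$. So $\Psi_t$ maps the support of the noise into itself. Also $\|\Psi_t(\zeta)-\Psi_0(\zeta)\|_1\le4\eps N$. For small $\eps$, inequality \eqref{eq:jensen} with $p=1$ gives, for every $\zeta$,
\begin{equation}\label{eq:line}
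F(J'+\zeta^S)\le\exp\Big(1+\frac{CN}{\log(1/\eps)}\Big)\,\frac1h\int_\Theta F\big(J+\Psi_t(\zeta)\big)\dd t .
\end{equation}

For $t\in\Theta$, the law of $\Psi_t(\zeta)$ has a density with respect to the law of the noise. At the point $\Psi_t(\zeta)$ this density equals
\[
\prod_i\frac{w_\delta(\zeta_i)}{\pi_i(t)\,w_\delta(\Psi_t(\zeta)_i)} .
\]
For $i\in S$ the factor is at most $4\max w/\min w$. For $i\notin S$ we have $1/\pi_i(t)\le\e^{4\theta_i}$ and $|\Psi_t(\zeta)_i-\zeta_i|\le|\Delta_i|$. Since $\log w_\delta$ is Lipschitz, the factor is then at most $\e^{C|\Delta_i|}$. The whole product is at most $\e^{C\eps N}$, and so $\nE F(J+\Psi_t(\zeta))\le\e^{C\eps N}\nE F(J+\zeta)$. We conclude by taking the expectation of \eqref{eq:line} and using $\eps\le1/\log(1/\eps)$.
\end{proof}

\section{Planted cuts in layered noise}\label{app:lay}

We assume \textbf{Lay} and keep the notation $v_L$, $\bar v_L$ from the proof of Theorem~\ref{thm:lay}. We write $v_L(c;g)$ to display the wall factors. We allow these to take any value in $[0,\frac32]$, and choose $R$ accordingly. Then $|v_L|\le C$.

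\begin{proposition}\label{prop:plant}
Let $m$ be large and $m^{1.1}\le L\le m^{1.3}$. Put $m_1=\lfloor\sqrt m\rfloor$, $n_1=\lfloor L/(m+m_1)\rfloor$ and $q=n_1^d$. For $c_1,\dots,c_q$ with mean $\bar c$,
\[
\nE\Big(\frac1q\sum_{b=1}^q\bar v_m(c_b)-v_L(\bar c)\Big)_+\le\frac C{\log m}.
\]
\end{proposition}

\begin{proof}
Note that $m^{0.1}/4\le n_1\le m^{0.3}$. In each direction, consider $n_1$ \emph{slots}, the $i$th consisting of the walls with $i(m+m_1)\le p<(i+1)(m+m_1)$, for $0\le i<n_1$. In each of these $dn_1$ slots, choose $p$ independently and uniformly among the first $m_1$ positions, and \emph{mark} the two walls at $p$ and $p+m$. Both lie in the slot. The products of the intervals $\{p,\dots,p+m-1\}$, one for each direction, are $q$ disjoint cells of side $m$ in $V_L$. They cover all but a fraction $Cm^{-0.1}$ of the volume.

Define factors $g(t)$ as follows. Unmarked walls carry independent factors with the original law. A marked wall $(\mu,p)$ carries $t\gamma_{\mu,p}$, where the $\gamma_{\mu,p}$ are independent and uniform in $[1-\delta,1]$. Let $\Theta=[1,1+\delta]$. Below, $\nE$ includes all these random choices.

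\emph{The marks are almost invisible for $t\in\Theta$.} The variable $t\gamma_{\mu,p}$ takes values in $[1-\delta,1+\delta]$, and has a density $r_t\le1/\min w$ with respect to the original law of a factor. The density of the law of $g(t)$ with respect to that of $g$ is therefore
\[
\prod_{\text{slots}}\ \frac1{m_1}\sum_pr_t(g_{\mu,p})\,r_t(g_{\mu,p+m}),
\]
where $p$ runs over the first $m_1$ positions of the slot. Since $m_1\le m$, all the summands involve disjoint pairs of walls. Under the original law they are independent, bounded and of mean one. The density thus has second moment at most $(1+C/m_1)^{dn_1}\le1+Cm^{-0.2}$. By the Cauchy--Schwarz inequality, the laws of $g(t)$ and $g$ are at total variation distance at most $Cm^{-0.1}$.

\emph{Extrapolation to $t=0$.} The coupling field associated with $g(t)$ is a polynomial in $t$. Its degree is at most the largest number of walls crossed by a term, which is a constant. At most $CTn_1L^{d-1}\le CN/m$ of its coordinates depend on $t$. By \eqref{eq:extra} with $\eps=C/m$ and $h=\delta$, for every realization,
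\[
\frac1\delta\int_\Theta\big(v_L(\bar c;g(0))-v_L(\bar c;g(t))\big)_+\dd t\le\frac C{\log m}.
\]

\emph{The cut system.} A term that meets a cell without being contained in it crosses a marked wall, so its coupling vanishes at $t=0$. As in Corollary~\ref{cor:space}, Lemma~\ref{lem:blocks} gives
\[
v_L(\bar c;g(0))\ge\frac1q\sum_bv^{(b)}-Cm^{-0.1},
\]
where $v^{(b)}$ is the quantity $v_m(c_b)$ computed in cell $b$. The walls passing through a cell are unmarked. Given the marks, $v^{(b)}$ therefore has mean $\bar v_m(c_b)$, and two such variables are independent unless their cells share a slot. This happens for a fraction at most $d/n_1$ of the pairs. Bounding the variance, we get
\[
\nE\Big|\frac1q\sum_b\big(v^{(b)}-\bar v_m(c_b)\big)\Big|\le Cn_1^{-1/2}.
\]

The last three displays give the stated bound with $v_L(\bar c;g(t))$ in place of $v_L(\bar c;g)$, on average over $t\in\Theta$. Since $v_L$ is bounded, replacing $g(t)$ by $g$ costs at most $Cm^{-0.1}$.
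\end{proof}

\section{Proofs for Section~\ref{sec:prop}}\label{app:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:crit}]
Let $P(c,a)$ be the probability that $|X/N-c|<a$. Then
\[
\e^{-\kappa a^2N}P(c,a)\le\e^{Nu_\kappa(c)}\le P(c,a)+\e^{-\kappa a^2N}.
\]
In the first case, $\limsup\frac1N\log P(c,a)\le z_\kappa(c)+\kappa a^2$. By choosing $\kappa$ and then $a$, we can make the right side smaller than any given number above $-I(c)$. The upper bound for a compact set follows by covering it with finitely many such balls. This suffices because $X/N$ is bounded.

In the second case, let $I(c)<\infty$ and $a>0$, and choose $\kappa$ with $\kappa a^2>I(c)$. The right inequality gives $\liminf\frac1N\log P(c,a)\ge-I(c)$, which is the lower bound.

For the last assertion, the $u_\kappa$ are locally Lipschitz uniformly in $N$, so they converge to $z_\kappa$ at every point. Both cases then apply with $I=\sup_\kappa(-z_\kappa)$. This is a supremum of non-negative continuous convex functions, hence a convex rate function.
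\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:blocks}]
Put $u=(X_1+\dots+X_q)/(qN_0)$. The map $(u,c)\mapsto\varphi_c(u)$ is jointly concave, so
\[
\sum_{b=1}^qN_0\,\varphi_{c_b}(X_b/N_0)\le qN_0\,\varphi_{\bar c}(u).
\]
We have $|u|\le B$ and $|X/N-u|\le2B(N-qN_0)/N$. The right side is therefore at most $N\varphi_{\bar c}(X/N)+C(N-qN_0)$. It remains to exponentiate, take the expectation, and use the lower bound on the law of $(X_1,\dots,X_q)$.
\end{proof}

\end{document}
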